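\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\lam}{\lambda}
\newcommand{\bk}{{\bf k}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\ba}{{\bf a}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{On local gauges with a bounded graviton two-point function in de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct local gauges for linearized gravity in spatially flat de~Sitter spacetime of dimension $n\geq 4$ in which the full graviton two-point function is infrared finite, dilatation invariant and uniformly bounded at large spacelike and timelike separations. The commutator is causal, and for a range of gauge parameters the ghost two-point function is also finite and bounded. We show that the graviton two-point function cannot decay at large distances in any gauge, and that it cannot be bounded in a gauge with a positive inner product.
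\end{abstract}

\section{Introduction}

The covariant graviton two-point function (CGTF) in de~Sitter spacetime has no infrared (IR) divergence for generic gauge parameters~\cite{Allen86}, but it grows with the separation of its arguments~\cite{AT}. Higuchi and Kouris~\cite{HK} proved that one part of it, the scalar sector, is pure gauge, and that this part stops growing once a gauge parameter gives it a positive squared mass. The remaining part was later found to grow throughout the two-parameter family of covariant gauges~\cite{HKcov,FHL}, although local gauge-invariant quantities are unaffected~\cite{HKcov,FH,Morrison}. One may ask whether a local gauge-fixing term with less symmetry can remove the growth of the \emph{full} two-point function.

Several non-covariant two-point functions are known. In the spatially flat patch the physical (transverse, traceless and synchronous) one is IR divergent and grows logarithmically~\cite{FP,Allen87}. Higuchi and Kouris~\cite{HKlarge} cancelled the divergence, and the growth at fixed times, by subtracting the two-point function of an auxiliary pure-gauge field. This subtraction does not come from a gauge-fixed action. IR-finite physical two-point functions exist in other slicings~\cite{HHT,HW,BCH}, or if translation invariance is given up~\cite{HMM}, but these gauges are non-local. Most loop calculations use the local gauge of Tsamis and Woodard~\cite{TW,Woodard}, which has been generalized in~\cite{GMPW,Glavan}. The Tsamis--Woodard two-point function needs an IR regulator and then grows linearly with cosmic time. Its lack of dilatation invariance has been regarded as physical~\cite{MW}. Finally, Fr\"ob, Higuchi and Lima~\cite{FHL} found that the IR divergence of the covariant mode sum cancels at one value of a gauge parameter, though the growth remains.

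In this paper we answer the question affirmatively. We work in the flat patch with $d=n-1\geq 3$ space dimensions. Our gauge-fixing term has a parameter $c$, which controls the late-time fall-off of the unphysical modes, and two coefficients $\alpha_s$ and $\alpha_0$. We prove the following.
\begin{enumerate}
\item[(i)] For every $c$ with $d/2<c<d$, outside a discrete set that does not contain $d-1$, there is exactly one pair $(\alpha_s,\alpha_0)$ for which the Bunch--Davies mode sum converges. The resulting two-point function has a causal commutator, is invariant under translations, rotations and dilatations, is physically equivalent to the physical one, and is bounded uniformly in both arguments. For $c=d-1$ the pair is $(0,0)$. For $c<d-1$ the ghost two-point function is also IR finite and bounded.
\item[(ii)] No physically equivalent two-point function tends to zero at large distances, and none that is positive is bounded.
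\end{enumerate}
The ideas of cancelling the logarithm against pure-gauge modes and of tuning a parameter for this purpose come from~\cite{HKlarge} and~\cite{FHL}. The gauges with $c=d-1$ and $\alpha_s=\alpha_0$ are those of Glavan~\cite{Glavan}, and we rederive their two-point function in order to find its IR limit. To our knowledge the gauges with $c\neq d-1$, the uniform bound and statement (ii) are new.

Section 2 collects facts about scalar modes and gives a criterion for boundedness. Section 3 introduces the gauges and analyses their mode functions, and section 4 gives the commutator function. We prove (i) in section 5 and (ii) in section 6. Appendix A contains the two-point function for $n=4$ and $c=2$, which is a rational function.

We use the mostly plus signature and units in which $\hbar$, $16\pi G$ and the Hubble constant equal one.

\section{Scalar field theory}

The background metric is
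\begin{equation}
ds^2=\lam^{-2}(-d\lam^2+d\bx^2)\,,\qquad \lam>0\,,\quad x^0=-\lam\,.
\end{equation}
Greek indices are raised with the Minkowski metric $\eta_{\mu\nu}$, and Latin indices are spatial. The covector $w_\mu=\delta^0_\mu/\lam$ satisfies $\partial_\mu w_\nu=w_\mu w_\nu$. We define
\begin{equation}
D_p=\partial^2+p\,w\cdot\partial=-\partial_\lam^2+\frac p\lam\,\partial_\lam+\nabla^2\,.
\end{equation}
A scalar of squared mass $j(d-j)$ obeys $[D_{d-1}-j(d-j)/\lam^2]\phi=0$. We need $j=0,1,2$. The Bunch--Davies modes $f_je^{i\bk\cdot\bx}$ and the spatial Fourier transform $G_j$ of the two-point function are given by
\begin{equation}
f_j=\tfrac12\sqrt\pi\,\lam^{d/2}H^{(1)}_{d/2-j}(k\lam)\,,\qquad G_j=f_j(\lam)\overline{f_j(\lam')}\,.
\end{equation}
The recurrence relations for Hankel functions give
\begin{equation}
\partial_\lam f_0=kf_1\,,\qquad \lam\partial_\lam(f_1/\lam)=kf_2\,,\qquad k\lam(f_0+f_2)=(d-2)f_1\,.
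\label{recur}
\end{equation}
Let $C=2^{d-2}\Gamma(d/2)^2/\pi$. As $k\lam,k\lam'\to0$ we have
\begin{equation}
G_0\sim Ck^{-d}\,,\qquad \frac{G_1}{\lam\lam'}\sim\frac{Ck^{2-d}}{(d-2)^2}\,,\qquad k^dG_2\to0\,,
\label{small}
\end{equation}
and the underlying expansions can be differentiated term by term.

We shall need positive-frequency solutions of coupled equations. Fix $\bk\neq0$ and put $\zeta=k\lam$. Let $\A_\pm$ be the space of functions that are holomorphic for ${\rm Re}\,\zeta>0$ and are bounded by a polynomial in $|\zeta|$ times $|e^{\pm i\zeta}|$ on each half-plane ${\rm Re}\,\zeta\geq\epsilon>0$. These spaces are preserved by differentiation and by multiplication by powers of $\zeta$. Their intersection is zero, because a polynomially bounded holomorphic function on a half-plane vanishes if it decays exponentially along the boundary~\cite[\S5.8]{Titchmarsh}. The $\A_+$ component of a function in $\A_+\oplus\A_-$ will be called its positive-frequency part.

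The equation $(D_p-q/\lam^2)y=k^2S$ has the homogeneous solutions $y_\pm=\zeta^{(p+1)/2}H_\nu^{(1,2)}(\zeta)\in\A_\pm$, where $\nu^2=(p+1)^2/4-q$. If $S\in\A_+$, then
\begin{equation}
y=\frac{i\pi}4\left[y_+(\zeta)\int_1^\zeta y_-S\,t^{-p}dt+y_-(\zeta)\int_\zeta^{\zeta+i\infty}y_+S\,t^{-p}dt\right]
\label{vary}
\end{equation}
is a solution in $\A_+$. Indeed, the first integral is polynomially bounded, and the second is bounded by a polynomial times $|e^{2i\zeta}|$. A similar formula holds for $\A_-$.

Call a system \emph{triangular} if each unknown obeys an equation of this type, with a source obtained from the preceding unknowns by differential operators whose coefficients are polynomial in $1/\zeta$. By starting with $y_\pm$ at any one step and using (\ref{vary}) at the later steps, we obtain a basis of solutions each of which lies in $\A_+$ or $\A_-$. Hence every solution has a positive-frequency part, which is again a solution. If $p$, $\nu$ and the coefficients are analytic in a parameter, so is this basis, since the bounds are locally uniform. The positive-frequency projection, acting on initial data at $\zeta=1$, is then analytic as well.

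Next we define boundedness. A two-point function $\Delta$ is singular on the light cone, which extends to infinite separations, so it must be smeared. For a smooth compactly supported $f$ and a point $y=(s,\by)$ let
\begin{equation}
f_y(\lam,\bx)=s^{-n}f\bigl(\lam/s,(\bx-\by)/s\bigr)\,.
\end{equation}
This is $f$ moved by an isometry, so its proper size does not depend on $y$. We integrate it with the measure $d^nx$. We call $\Delta$ \emph{bounded} if $\sup_{y,y'}|\Delta(f_y,f'_{y'})|<\infty$ for all $f$ and $f'$. Thus both points range over the whole patch.

Consider a mode sum of the form
\begin{equation}
\Delta=\lim_{\kappa\to0}\int_{k>\kappa}\frac{d^d\bk}{(2\pi)^d}\,e^{i\bk\cdot(\bx-\bx')}\hat\Delta\,,\qquad
\hat\Delta=k^{-d}\,u(\hat\bk,k\lam)\,v(\hat\bk,k\lam')\,,
\label{modesum}
\end{equation}
where $u$ and $v$ are matrices and $\hat\bk=\bk/k$. Assume that, uniformly in $\hat\bk$, they are polynomially bounded at large $\zeta$ and approach limits as $\zeta\to0$, with errors $O(\zeta^\epsilon)$ for some $\epsilon>0$. Put $M(\hat\bk)=u(\hat\bk,0)v(\hat\bk,0)$, and let $\overline M$ be its angular average. We claim that \emph{the limit (\ref{modesum}) exists if and only if $\overline M=0$, and that $\Delta$ is then dilatation invariant and bounded}.

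To prove this, let $\tilde u(\bk)=\int d^nx\,f\,u(\hat\bk,k\lam)e^{i\bk\cdot\bx}$, and define $\tilde v$ from $f'$ in the same way with $e^{-i\bk\cdot\bx}$. Both are bounded and, by integration by parts in $\bx$, rapidly decreasing. With ${\bf r}=\by-\by'$ we have
\begin{equation}
\Delta(f_y,f'_{y'})=\lim_{\kappa\to0}\int_{k>\kappa}\frac{d^d\bk}{(2\pi)^dk^d}\,e^{i\bk\cdot{\bf r}}\,\tilde u(s\bk)\tilde v(s'\bk)\,.
\end{equation}
By rescaling $\bk$ we may take $\max(s,s')=1$. The region $k>1$ then gives a uniformly bounded contribution. For $k<1$ we may replace $\tilde u\tilde v$ by $(\int f)M(\int f')$, with an error bounded by a constant times $\int_0^1k^{\epsilon-1}dk$. There remains
\begin{equation}
\int d\Omega\,M(\hat\bk)\int_\kappa^1\frac{dk}k\,e^{ikr\cos\vartheta}\,,
\end{equation}
where $\vartheta$ is the angle between $\bk$ and ${\bf r}$. This diverges logarithmically if $\overline M\neq0$. If $\overline M=0$, we may subtract $\cos kr$ from the exponential, as is usual for singular integrals~\cite{CZ}. The radial integral then converges. Its imaginary part is a sine integral and is bounded, and its real part is
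\[
\int_{r|\cos\vartheta|}^r(1-\cos t)\,\frac{dt}t\leq 2\ln\frac1{|\cos\vartheta|}\,.
\]
This bound is independent of $r$ and integrable over the sphere. A dilatation only rescales $\kappa$, so the limit is invariant. This proves the claim.

\section{The field equations and the mode functions}

Write the metric perturbation as $h_{\mu\nu}=\lam^{-2}\psi_{\mu\nu}$. Then $\psi_{\mu\nu}$ are its components in the orthonormal frame of the comoving observers, and $\Delta$ will denote their two-point function. A gauge transformation adds $K\xi$ to $\psi$. We define
\begin{align}
(K\xi)_{\mu\nu}&=2\partial_{(\mu}\xi_{\nu)}+2\eta_{\mu\nu}\,w\cdot\xi\,,\\
(F_c\psi)_\mu&=\partial^\nu\psi_{\mu\nu}-\tfrac12\partial_\mu\psi^\rho{}_\rho+c\,w^\nu\psi_{\mu\nu}\,,\qquad F\equiv F_{d-1}\,,\\
(P\psi)_{\mu\nu}&=D_{d-1}\psi_{\mu\nu}+2(d-1)w^\rho w_{(\mu}\psi_{\nu)\rho}-2\eta_{\mu\nu}w^\rho w^\sigma\psi_{\rho\sigma}\,.
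\end{align}
The Ricci tensor of the metric $g=\lam^{-2}\tilde g$ is
\[
R_{\mu\nu}=\tilde R_{\mu\nu}-(d-1)(\tilde\nabla_\mu w_\nu-w_\mu w_\nu)-\tilde g_{\mu\nu}\,\tilde g^{\rho\sigma}\bigl[\tilde\nabla_\rho w_\sigma+(d-1)w_\rho w_\sigma\bigr]\,.
\]
On putting $\tilde g=\eta+\psi$ one finds that the linearization of $R_{\mu\nu}-d\,g_{\mu\nu}$ is $\frac12(KF-P)\psi$. The operator $P$ is that of the Tsamis--Woodard gauge~\cite{TW,Woodard}. It acts on the variables
\begin{equation}
\chi_{ij}=\psi_{ij}-\frac{\delta_{ij}}{d-2}\,\psi_{00}\,,\qquad\psi_{0i}\,,\qquad\psi_{00}
\label{diag}
\end{equation}
as the scalar operators of section 2 with $j=0$, $1$ and $2$, respectively.

With $d\mu=\lam^{1-d}d^nx$ we define the bilinear forms
\begin{equation}
\langle\psi,\psi'\rangle=\int d\mu\,\bigl(\psi^{\mu\nu}\psi'_{\mu\nu}-\tfrac12\psi^\mu{}_\mu\psi'^\nu{}_\nu\bigr)\,,\qquad
\langle\xi,\xi'\rangle=\int d\mu\,\xi^\mu\xi'_\mu\,.
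\end{equation}
A dagger denotes the transpose with respect to these forms. Integration by parts gives $K^\dagger=-2F$. Let $\gamma=d-1-c$. Then
\begin{equation}
(K_cb)_{\mu\nu}\equiv-2(F_c^\dagger b)_{\mu\nu}=(Kb)_{\mu\nu}+2\gamma\Bigl(w_{(\mu}b_{\nu)}-\frac{\eta_{\mu\nu}}{d-1}\,w\cdot b\Bigr)\,.
\end{equation}
The ghost operator $Q_c=F_cK$ is
\begin{equation}
(Q_c\xi)_0=\Bigl(D_{c-\gamma}-\frac{c-\gamma}{\lam^2}\Bigr)\xi_0\,,\qquad
(Q_c\xi)_i=D_c\,\xi_i+\frac\gamma\lam\,\partial_i\xi_0\,.
\label{ghost}
\end{equation}
Both $Q_c$ and $Q_c^\dagger=FK_c$ are normally hyperbolic. They are also triangular, with Bessel indices $(c+1)/2$ and $(c-\gamma-1)/2$. The operator $Q\equiv Q_{d-1}$ acts on $\xi_i$ and $\xi_0$ as the scalar operators with $j=0$ and $j=1$. Gauge invariance and the Bianchi identity read
\begin{equation}
PK=KQ\,,\qquad FP=QF\,.
\label{inter}
\end{equation}

We fix the gauge with an auxiliary field $b_\mu$ and the local action
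\begin{equation}
S=\tfrac14\langle\psi,(P-KF)\psi\rangle+\langle b,F_c\psi\rangle+\tfrac12\langle b,Ab\rangle\,,
\label{action}
\end{equation}
where $(Ab)_0=\alpha_0b_0$ and $(Ab)_i=\alpha_sb_i$. The first term is the quadratic Einstein--Hilbert action. If $A$ is invertible, eliminating $b$ gives the usual gauge-fixing term $-\frac12\langle F_c\psi,A^{-1}F_c\psi\rangle$. If $A=0$, the condition $F_c\psi=0$ is imposed exactly. The action is invariant under translations, rotations and dilatations. The field equations are
\begin{equation}
(P-KF)\psi-K_cb=0\,,\qquad F_c\psi+Ab=0\,.
\label{field}
\end{equation}

Up to a total derivative, the first term of (\ref{action}) contains no time derivative of $\psi_{0\mu}$ and is non-degenerate in $\partial_0\psi_{ij}$. The second term makes $b^\mu$ proportional to the momentum conjugate to $\psi_{0\mu}$. Hence, with $\theta=\lam\partial_\lam$, Hamilton's equations form a first-order system for $Y=(\psi_{\mu\nu},\theta\psi_{ij},\lam b_\mu)$. Its symplectic form is non-degenerate and independent of $c$ and $A$. By dilatation invariance the system has the form
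\begin{equation}
\theta Y=\bigl[B+R(\lam\bk)\bigr]Y\,,
\label{first}
\end{equation}
where $B$ is a constant matrix and $R$ is a polynomial with $R(0)=0$. Both depend polynomially on $c$ and $A$.

Let us first split the solutions with $\bk\neq0$ by frequency. Given a solution, let $\xi$ solve $Q\xi=F\psi$ with zero data at $\zeta=1$, and put $\varphi=\psi-K\xi$. By (\ref{inter}) and (\ref{field}),
\begin{equation}
Q_c^\dagger b=0\,,\qquad P\varphi=K_cb\,,\qquad Q_c\xi=-F_c\varphi-Ab\,,\qquad F\varphi=0\,.
\label{chain}
\end{equation}
Conversely, any solution of (\ref{chain}) gives a solution $\psi=\varphi+K\xi$ of (\ref{field}). The first three equations are triangular. Their positive- and negative-frequency parts satisfy the fourth separately, since $\A_+\cap\A_-=0$. Thus every solution of (\ref{field}) is the sum of solutions in $\A_+$ and $\A_-$, and the projection is analytic in $c$. In particular, all solutions are polynomially bounded at large real $\zeta$.

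The behaviour at small $\zeta$ is governed by the eigenvalues of $B$, which we find from the equations with $\bk=0$. The traceless part of $\psi_{ij}$ is annihilated by $\theta(\theta-d)$. The vector components obey
\begin{equation}
\theta(\lam b_i)=(d-c)\lam b_i\,,\qquad\theta\psi_{0i}=c\,\psi_{0i}-\alpha_s\lam b_i\,.
\end{equation}
For the scalar components put $\psi_{ij}=\omega\delta_{ij}$, $\varrho=\psi_{00}-\theta\omega$ and $\beta=\lam b_0$. Then (\ref{field}) becomes
\begin{align}
\theta\varrho&=2d\,\varrho-\frac{2c}{d-1}\,\beta\,,&\theta\beta&=d(d-1)\varrho+(d-2c)\beta\,,\nonumber\\
\theta\psi_{00}&=(2c-d)\psi_{00}+d\,\varrho-2\alpha_0\beta\,,&\theta\omega&=\psi_{00}-\varrho\,.
\end{align}
The first line is a closed system with eigenvalues $d$ and $2d-2c$. Hence $B$ has the eigenvalue $0$ with multiplicity $d(d+1)/2$, and its other eigenvalues are
\begin{equation}
d\,,\qquad c\,,\qquad d-c\,,\qquad 2c-d\,,\qquad 2d-2c\,.
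\label{exponents}
\end{equation}
These have positive real parts precisely when $d/2<{\rm Re}\,c<d$, which we assume from now on. This condition plays the role of the positivity of the scalar-sector squared mass in~\cite{HK}.

The constant tensors $\psi_{ij}$, with $\psi_{0\mu}=b_\mu=0$, give $d(d+1)/2$ null vectors of $B$. The zero eigenvalue therefore has no Jordan block. So $\zeta^B=\Pi_0+O(\zeta^\epsilon)$ for $\zeta\leq1$ and some $0<\epsilon<1$, where $\Pi_0$ projects onto these constants. Equation (\ref{first}) is equivalent to
\begin{equation}
Y(\zeta)=\zeta^BY(1)-\int_\zeta^1(\zeta/t)^B\,R(t\hat\bk)\,Y(t)\,\frac{dt}t\,.
\end{equation}
Since $R=O(t)$, Gronwall's inequality shows that $Y$ is bounded for $\zeta\leq1$. The same equation then gives
\begin{equation}
Y(\zeta)=\Pi_0\Bigl[Y(1)-\int_0^1R(t\hat\bk)\,Y(t)\,\frac{dt}t\Bigr]+O(\zeta^\epsilon)\,.
\label{limit}
\end{equation}
These estimates are locally uniform in $c$. Thus every mode tends to a constant spatial tensor, and this limit is analytic in $c$ for fixed $Y(1)$.

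\section{Commutator functions}

Put a compactly supported source $J$ on the right-hand side of the first equation in (\ref{field}). Let all inverses below be retarded, or all advanced. Applying $F$ gives $b=-(Q_c^\dagger)^{-1}FJ$, so that $F(J+K_cb)=0$. By (\ref{inter}), the field $\varphi=P^{-1}(J+K_cb)$ satisfies $F\varphi=0$ and hence solves the first equation. The second equation fixes $\xi$ in $\psi=\varphi+K\xi$. We obtain $\psi={\cal G}J$, where
\begin{equation}
{\cal G}=(1-KQ_c^{-1}F_c)\,P^{-1}\,\bigl(1-K_c(Q_c^\dagger)^{-1}F\bigr)+KQ_c^{-1}A\,(Q_c^\dagger)^{-1}F\,.
\label{Green}
\end{equation}
This retarded (or advanced) solution is unique. Indeed, a homogeneous one satisfies (\ref{chain}) with $\xi=Q^{-1}F\psi$, so that $b$, $\varphi$ and $\xi$ vanish in turn.

Let $E$ be the retarded minus the advanced operator (\ref{Green}). The Peierls formula~\cite{Peierls} for the action (\ref{action}) reads
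\begin{equation}
\bigl[\langle J,\psi\rangle,\langle J',\psi\rangle\bigr]=2i\,\langle J,EJ'\rangle\,.
\label{comm}
\end{equation}
Only differential operators and Green operators of normally hyperbolic operators occur in (\ref{Green}). Hence the commutator vanishes at spacelike separation. It is also an affine function of $(\alpha_s,\alpha_0)$.

For $c=d-1$ the identities (\ref{inter}) and $AQ=QA$ reduce (\ref{Green}) to
\begin{equation}
{\cal G}=P^{-1}+K(A-1)Q^{-2}F\,.
\label{simple}
\end{equation}
In Fourier space $Q$ is a $k$-independent operator minus $k^2$, so that $Q^{-2}=\partial Q^{-1}/\partial(k^2)$. (A derivative with respect to a mass is used in the same way for covariant gauges in~\cite{FTT}.)

A test tensor $T$ is conserved if $\int d^nx\,T^{\mu\nu}(K\xi)_{\mu\nu}=0$ for all $\xi$. The quantity $\psi(T)=\int d^nx\,T^{\mu\nu}\psi_{\mu\nu}$ is then gauge invariant~\cite{FewsterHunt}. If we write it as $\langle J,\psi\rangle$, conservation means $FJ=0$. In this case (\ref{Green}) gives
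\begin{equation}
EJ=E_PJ+K\xi\,,\qquad Q_c\xi=-F_cE_PJ\,,
\label{conserved}
\end{equation}
where $E_P$ is the retarded minus the advanced inverse of $P$. We call two-point functions \emph{physically equivalent} if they agree on all pairs of conserved test tensors.

\section{The full graviton two-point function}

For $\bk\neq0$ let $\hat\Delta(\bk;\lam,\lam')$ be the positive-frequency part in $\lam$ of the Fourier transform of the commutator (\ref{comm}). The symplectic product of two solutions in $\A_+$ is constant and tends to zero as ${\rm Im}\,\zeta\to+\infty$, so it vanishes. The same holds for $\A_-$. The commutator is the inverse of the symplectic form, and therefore it pairs $\A_+$ only with $\A_-$. Thus $\hat\Delta$ is the usual Bunch--Davies sum over modes. It solves the field equations in each argument, its antisymmetric part is the commutator, and it is Hermitian for real $c$ and $A$. It is affine in $A$, because the decomposition $\A_+\oplus\A_-$ does not depend on $A$.

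By dilatation invariance $\hat\Delta$ has the form (\ref{modesum}). The matrices $u$ and $v$ consist of solutions of (\ref{first}) whose data at $\zeta=1$ are analytic in $c$. By section 3 they satisfy the assumptions of section 2, the uniformity in $\hat\bk$ following from rotation invariance. By (\ref{limit}), the matrix $M$ has only spatial components and is analytic in $c$. Rotation invariance now gives
\begin{equation}
\overline M_{iji'j'}=m_1\,\delta_{i(i'}\delta_{j')j}+m_2\,\delta_{ij}\delta_{i'j'}\,.
\label{mean}
\end{equation}
Here $m_1$ and $m_2$ are affine in $(\alpha_s,\alpha_0)$, with coefficients that are analytic in the strip $d/2<{\rm Re}\,c<d$ and real for real $c$.

We compute them for $c=d-1$. In the variables (\ref{diag}) the integrand of $\langle\psi,\psi\rangle$ is
\[
\chi_{ij}\chi_{ij}-\tfrac12(\chi_{ii})^2-2\psi_{0i}\psi_{0i}+\frac{d-1}{d-2}\,\psi_{00}^2\,.
\]
Hence the term $P^{-1}$ in (\ref{simple}) gives the Tsamis--Woodard function $\hat\Delta^{\rm TW}$, whose non-zero components are
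\begin{gather}
\langle\chi_{ij}\chi_{i'j'}\rangle=2\Bigl(\delta_{i(i'}\delta_{j')j}-\frac{\delta_{ij}\delta_{i'j'}}{d-2}\Bigr)G_0\,,\nonumber\\
\langle\psi_{0i}\psi_{0i'}\rangle=-\delta_{ii'}G_1\,,\qquad
\langle\psi_{00}\psi_{00}\rangle=\frac{2(d-2)}{d-1}\,G_2\,.
\label{TWfn}
\end{gather}
Let $U_j=-\partial G_j/\partial(k^2)$, and let $K'$ denote $K$ acting at $x'$. Since $F=-\frac12K^\dagger$, equation (\ref{simple}) gives
\begin{equation}
\hat\Delta=\hat\Delta^{\rm TW}+KK'\,\Xi\,,\qquad
\Xi_{ii'}=(\alpha_s-1)\delta_{ii'}U_0\,,\quad\Xi_{00}=-(\alpha_0-1)U_1\,,
\label{explicit}
\end{equation}
with the mixed components of $\Xi$ equal to zero. The spatial components of the second term are
\[
4(\alpha_s-1)\,k_{(i}\delta_{j)(i'}k_{j')}\,U_0-4(\alpha_0-1)\,\delta_{ij}\delta_{i'j'}\,\frac{U_1}{\lam\lam'}\,.
\]
By (\ref{small}) we have $k^{d+2}U_0\to dC/2$ and $k^dU_1/(\lam\lam')\to C/[2(d-2)]$. Therefore
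\begin{equation}
M_{iji'j'}=2C\Bigl[\delta_{i(i'}\delta_{j')j}+d(\alpha_s-1)\,\hat k_{(i}\delta_{j)(i'}\hat k_{j')}-\frac{\alpha_0}{d-2}\,\delta_{ij}\delta_{i'j'}\Bigr]\,.
\end{equation}
The angular average of $\hat k_i\hat k_j$ is $\delta_{ij}/d$, and so
\begin{equation}
m_1=2C\alpha_s\,,\qquad m_2=-\frac{2C\alpha_0}{d-2}\qquad(c=d-1)\,.
\label{key}
\end{equation}

For general $c$ the conditions $m_1=m_2=0$ are two linear equations for $\alpha_s$ and $\alpha_0$. Their determinant is analytic in the strip, and by (\ref{key}) it is non-zero at $c=d-1$. Its zeros are therefore isolated. For every other real $c$ in $(d/2,d)$ there is exactly one solution $(\alpha_s,\alpha_0)$, and it is real. By the criterion of section 2, \emph{the mode sum converges for this pair and for no other, and the full two-point function is then bounded and invariant under translations, rotations and dilatations}. For $c=d-1$ the pair is $(0,0)$. The field equations hold for each value of the cut-off $\kappa$ and hence in the limit. The Fourier transform of the commutator is bounded near $\bk=0$, so the antisymmetric part of $\Delta$ is exactly (\ref{comm}).

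Next we verify physical equivalence. The pair $(E_PJ,\xi)$ in (\ref{conserved}) solves a triangular system. Hence the positive-frequency parts of $EJ$ and $E_PJ$ differ by a gauge transformation, and $\hat\Delta$ agrees with $\hat\Delta^{\rm TW}$ on conserved test tensors for all $c$ and $A$. For conserved $T$ define
\begin{equation}
(t^{ij},\,t^i,\,t)=\int d^nx\,e^{i\bk\cdot\bx}\Bigl(T^{ij}f_0\,,\ T^{0i}f_1\,,\ \Bigl[T^{00}+\frac{T^{jj}}{d-2}\Bigr]f_2\Bigr)\,.
\end{equation}
Apply conservation with $\xi_i\propto f_0e^{i\bk\cdot\bx}$, and then with $\xi_0=f_1e^{i\bk\cdot\bx}$. Using (\ref{recur}) we find
\[
t^i=i\hat k_jt^{ij}\,,\qquad t=-\hat k_i\hat k_jt^{ij}-\frac{t^{jj}}{d-2}\,.
\]
Equation (\ref{TWfn}) then gives
\begin{align}
\hat\Delta^{\rm TW}(T,\overline T)&=2t^{ij}\overline{t^{ij}}-\frac{2|t^{jj}|^2}{d-2}-4t^i\overline{t^i}+\frac{2(d-2)}{d-1}\,|t|^2\nonumber\\
&=2\,t^{ij}\,\Pi_{iji'j'}\,\overline{t^{i'j'}}\,,
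\end{align}
where $\Pi_{iji'j'}=p_{i(i'}p_{j')j}-p_{ij}p_{i'j'}/(d-1)$ and $p_{ij}=\delta_{ij}-\hat k_i\hat k_j$. This is the value given by the physical two-point function $2\Pi G_0$. The CGTF is known to agree with the physical one on compactly supported gauge-invariant quantities (see~\cite{Morrison,FHL} and the references therein). It is therefore physically equivalent to our bounded function.

The ghost two-point function is the positive-frequency part of the commutator function of $Q_c$, taken with respect to $d\mu$. It has the form (\ref{modesum}) with $Q_cu=0$ and $Q_c^\dagger v=0$. By (\ref{ghost}) the indicial exponents at $\zeta=0$ are
\begin{align*}
Q_c:&\quad 0,\ c+1\ \ \text{(spatial)}\,,\qquad 1,\ 2c-d+1\ \ \text{(temporal)}\,,\\
Q_c^\dagger:&\quad \gamma,\ d\ \ \text{(spatial)}\,,\qquad 1+2\gamma,\ d-1\ \ \text{(temporal)}\,.
\end{align*}
The off-diagonal terms raise an exponent by one, up to logarithms. If $c<d-1$, then $\gamma>0$, so $u$ has a limit and $v=O(\zeta^\gamma)$. Thus $M=0$, and the ghost two-point function is IR finite, dilatation invariant and bounded. This completes the proof of (i).

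Let us comment on the scope of this result. The smeared variance of $\psi$ is independent of time in these gauges. Hence the secular growth of the Tsamis--Woodard function is not forced by locality, causality and spatial homogeneity. Our gauges do break the special conformal isometries, and we make no claim about loop corrections. We have not evaluated $\alpha_s$ and $\alpha_0$ for $c\neq d-1$, nor decided whether the exceptional set of values of $c$ is empty.

\section{Limits on the large-distance behaviour}

In this section $\Delta$ is any two-point function on the flat patch that is physically equivalent to $2\Pi G_0$. We assume no symmetry and no gauge condition.

Define the spatial vector differential operators
\[
V=(\partial_2,\,-\partial_1,\,0,\ldots,0)\,,\qquad W=(\partial_1\partial_3,\ \partial_2\partial_3,\ -\partial_1^2-\partial_2^2,\ 0,\ldots,0)\,.
\]
They satisfy $\partial\cdot V=\partial\cdot W=V\cdot W=0$. Let $\phi(\bx)$ be real, smooth and supported in the unit ball, with $\int\phi\neq0$. Then $\tau^{ij}=V^{(i}W^{j)}\phi$ is transverse and traceless. Let $\rho$ be a real scalar test function with $\int d^nx\,\rho=1$. The purely spatial tensors
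\begin{equation}
T^{ij}_{s,\ba}=\int d^d\by\ \tau^{ij}(\by-\ba)\,\rho_{(s,\by)}
\end{equation}
are transverse and traceless, and hence conserved. By (\ref{small}) and dominated convergence,
\begin{equation}
\lim_{s\to0}\Delta(T_{s,\ba},T_{s,{\bf 0}})=g(\ba)\equiv2C\int\frac{d^d\bk}{(2\pi)^d}\,\frac{|\hat\tau(\bk)|^2}{k^d}\,e^{i\bk\cdot\ba}\,,
\label{late}
\end{equation}
where $|\hat\tau|^2=\frac12(k_1^2+k_2^2)^2(k_1^2+k_2^2+k_3^2)|\hat\phi|^2$.

The homogeneous function $k^{-d}(k_1^2+k_2^2)^2(k_1^2+k_2^2+k_3^2)$ is not a polynomial for any $d\geq3$, so it is not smooth at $\bk=0$. Hence $g$ does not have compact support, and $g(\ba)\neq0$ for some $|\ba|>3$. For this $\ba$ the left-hand side of (\ref{late}) is an integral of $\Delta(\rho_{(s,\by)},\rho_{(s,\by')})$ against a fixed integrable weight supported in $|\by-\by'|\geq1$. The de~Sitter invariant used in~\cite{HK},
\[
z=\frac{(\lam+\lam')^2-|\bx-\bx'|^2}{4\lam\lam'}\,,
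\]
tends to $-\infty$ uniformly for these pairs of points as $s\to0$. Therefore \emph{the smeared two-point function does not tend to zero as $z\to-\infty$, whatever the gauge}. The decay found in~\cite{HK} for the scalar sector cannot extend to the full function.

Now suppose that $\Delta$ is positive, so that the vectors $\psi(f)|0\rangle$ lie in a Hilbert space. Let $\Phi_{ij}(\by)=\psi_{ij}(\rho_{(1,\by)})|0\rangle$ for $|\by|<2R$, and $\Phi=0$ otherwise. Put $\tau_{L,\ba}(\by)=L^{-d}\tau((\by-\ba)/L)$. Plancherel's theorem gives
\begin{equation}
\int_0^\infty\frac{dL}L\int d^d\ba\,\Bigl\|\int d^d\by\,\tau^{ij}_{L,\ba}\Phi_{ij}\Bigr\|^2\leq N_\tau\int d^d\by\,\|\Phi(\by)\|^2\,,
\label{wavelet}
\end{equation}
where $N_\tau=\sup_{\hat\bk}\int_0^\infty|\hat\tau(L\hat\bk)|^2dL/L$ is finite because $\hat\tau(0)=0$.

For $L\leq R$ and $|\ba|\leq R$ the vector on the left is $\psi(T)|0\rangle$, where $T$ is the image of $T_{1/L,{\bf 0}}$ under a dilatation and a translation. Its squared norm is fixed by the physical two-point function and is independent of $\ba$. By (\ref{late}) it tends to $g({\bf 0})>0$ as $L\to\infty$. The left-hand side of (\ref{wavelet}) is thus at least a positive constant times $R^d\ln R$ for large $R$. Hence the variance $\|\Phi(\by)\|^2$, averaged over a ball of proper radius $2R$, grows at least like $\ln R$. In particular, \emph{a positive two-point function is never bounded}. The indefinite inner product in section 5 is therefore necessary, and (ii) is proved.

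\section*{Appendix A. The two-point function with $n=4$ and $c=2$}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Here $\alpha_s=\alpha_0=0$. Let $\ell=\lam-\lam'$, ${\bf r}=\bx-\bx'$ and $\sigma=r^2-(\ell+i0)^2$. In Fourier space
\[
G_0=\frac{(1-ik\lam)(1+ik\lam')}{2k^3}\,e^{ik\ell}\,,\qquad G_1=G_2=\frac{\lam\lam'}{2k}\,e^{ik\ell}\,,
\]
and $U_1=\frac12\lam\lam'(G_0-G_1)$. Denote position-space functions, computed with the cut-off $k>\kappa$, by a tilde. Up to terms that vanish with $\kappa$,
\begin{equation}
4\pi^2\tilde G_1=\frac{\lam\lam'}\sigma\,,\qquad4\pi^2\tilde G_0=\frac{\lam\lam'}\sigma-\frac12\ln(\kappa^2\sigma)+{\rm const}\,.
\end{equation}
Since $k_iU_0=-\frac12\partial G_0/\partial k_i$, integration by parts in $\bk$ gives the transforms
\begin{equation}
k_ik_jU_0\ \mapsto\ \tfrac12(\delta_{ij}+r_i\partial_j)\tilde G_0+\frac{\delta_{ij}}{24\pi^2}\,,\qquad
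ik_j\partial_{\lam'}U_0\ \mapsto\ -\tfrac12r_j\partial_{\lam'}\tilde G_0\,.
\end{equation}
The constant is the surface term at $k=\kappa$. We also have $\partial_\lam\partial_{\lam'}U_0=k^2U_1-G_1$ by (\ref{recur}). When these formulas are substituted in (\ref{explicit}), all undifferentiated factors of $\tilde G_0$ cancel. The result is
\begin{align}
4\pi^2\Delta_{ij,i'j'}&=2r_{(i}\delta_{j)(i'}r_{j')}\Bigl(\frac1\sigma+\frac{2\lam\lam'}{\sigma^2}\Bigr)-\frac23\,\delta_{i(i'}\delta_{j')j}-\frac{\lam\lam'}\sigma\,\delta_{ij}\delta_{i'j'}\,,\\
4\pi^2\Delta_{ij,0i'}&=-\delta_{i'(i}r_{j)}\Bigl(\frac{\lam'}\sigma-\frac{2\lam\lam'\ell}{\sigma^2}\Bigr)-\frac{\lam'}\sigma\,\delta_{ij}r_{i'}\,,\\
4\pi^2\Delta_{ij,00}&=\frac{\lam'(2\lam'-\lam)}\sigma\,\delta_{ij}\,,\\
4\pi^2\Delta_{0i,0i'}&=\frac{\lam\lam'}{\sigma^2}\,(\ell^2\delta_{ii'}-r_ir_{i'})\,,\\
4\pi^2\Delta_{0i,00}&=-\frac{2\lam\lam'\ell}{\sigma^2}\,r_i\,,\\
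4\pi^2\Delta_{00,00}&=-\lam\lam'\Bigl(\frac1\sigma+\frac{4\ell^2}{\sigma^2}\Bigr)\,.
\end{align}
The other components follow by exchanging $x$ and $x'$ in these expressions while keeping $\sigma$ unchanged. Direct differentiation confirms that $F\Delta=0$.

Each component is a rational function of degree zero. The two-point function is therefore bounded pointwise, without smearing, in every region $|\sigma|\geq\epsilon(r^2+\lam^2+\lam'^2)$. As $r\to\infty$ at fixed times the components with a time index vanish, and
\begin{equation}
\Delta_{ij,i'j'}\to\frac1{2\pi^2}\Bigl(\hat r_{(i}\delta_{j)(i'}\hat r_{j')}-\frac13\,\delta_{i(i'}\delta_{j')j}\Bigr)\,.
\end{equation}
This limit is finite and non-zero, in agreement with sections 5 and 6.

\end{document}
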